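# A short proof of the Biswas–Holla theorem on Brauer groups of moduli of principal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Holla computed the Brauer groups of the moduli stack of principal $G$-bundles on a curve and of the smooth locus of the moduli space, for semisimple $G$. We prove both of their main theorems by one calculation of a second homology group. The proof uses no affine Grassmannian, no uniformization theorem and no prior computation of a Picard group. It also gives a closed formula for both Brauer groups.

## 1. Results

Let $C$ be a smooth connected complex projective curve of genus $g\ge 3$. Let $G$ be a connected semisimple complex group, with centre $Z$, maximal torus $T$, Weyl group $W$, universal cover $\widetilde G$ and adjoint group $G_{\rm ad}$. Let $\Lambda_{\rm sc}\subset\Lambda\subset\Lambda_{\rm ad}$ be the cocharacter lattices of $\widetilde G$, $G$ and $G_{\rm ad}$. Put
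$$\pi=\pi_1(G)=\Lambda/\Lambda_{\rm sc},\qquad \widetilde Z=Z(\widetilde G)=\pi_1(G_{\rm ad})=\Lambda_{\rm ad}/\Lambda_{\rm sc},\qquad \Gamma=H^1(C,\pi).$$
Thus $Z=\widetilde Z/\pi$. Write $A^\vee=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$.

Fix $\delta\in\pi$, and let $\mathcal M$ be the stack of $G$-bundles on $C$ of topological type $\delta$. A stable bundle is *regularly stable* if its automorphism group is $Z$. Let $M$ be the moduli space of regularly stable bundles of type $\delta$. It is the smooth locus of the semistable moduli space [BH3]. As in [BHol], $\operatorname{Br}$ is the torsion subgroup of $H^2_{\text{ét}}(-,\mathbb G_m)$.

Let $\mathcal B$ be the lattice of even $W$-invariant symmetric bilinear forms $b:\Lambda_{\rm sc}\times\Lambda_{\rm sc}\to\mathbb Z$. Extend each form rationally. Invariance under reflections gives $b(\alpha^\vee,\lambda)=\frac12 b(\alpha^\vee,\alpha^\vee)\,\alpha(\lambda)$, so $b(\Lambda_{\rm sc},\Lambda_{\rm ad})\subset\mathbb Z$. Hence $b$ induces a pairing $\bar b:\widetilde Z\times\widetilde Z\to\mathbb Q/\mathbb Z$. Define
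$$\Psi(G)=\{\bar b: b\in\mathcal B,\ \bar b(\pi,\pi)=0\},\qquad \operatorname{ev}^\delta:\Psi(G)\to Z^\vee,\quad \bar b\mapsto\bar b(\delta,\cdot).$$

**Theorem 1** (Biswas–Holla [BHol, Theorems 1.1 and 1.2]).

(a) *If $G$ is simply connected, then $\operatorname{Br}(\mathcal M)=0$ and $\operatorname{Br}(M)\cong Z^\vee$.*

(b) *For all $G$ and $\delta$ there is an exact sequence*
$$0\to\operatorname{Coker}(\operatorname{ev}^\delta)\to\operatorname{Br}(M)\to\operatorname{Br}(\mathcal M)\to0 .$$

We prove a more precise statement. Cup product and $\bar b$ define an alternating form $\omega_b\in(\wedge^2\Gamma)^\vee$ by
$$\omega_b(e\otimes\lambda,\ f\otimes\mu)=\Big(\int_C e\cup f\Big)\,\bar b(\lambda,\mu)\qquad(e,f\in H^1(C,\mathbb Z),\ \lambda,\mu\in\pi).$$

**Theorem 2.** *There are isomorphisms*
$$\operatorname{Br}(M)\cong\frac{\widetilde Z^\vee\oplus(\wedge^2\Gamma)^\vee}{\{(\bar b(\delta,\cdot),\,\omega_b):b\in\mathcal B\}},\qquad
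\operatorname{Br}(\mathcal M)\cong\frac{\pi^\vee\oplus(\wedge^2\Gamma)^\vee}{\{(\bar b(\delta,\cdot)|_\pi,\,\omega_b):b\in\mathcal B\}} .$$
*The natural map $\operatorname{Br}(M)\to\operatorname{Br}(\mathcal M)$ is induced by restricting characters from $\widetilde Z$ to $\pi$.*

*Proof that Theorem 2 implies Theorem 1.* In (a), $\pi$, $\Gamma$ and $\delta$ are zero, so the claim is immediate.

In (b), the map is onto because $\widetilde Z^\vee\to\pi^\vee$ is onto. After subtracting a relation, any element of its kernel is represented by $(\chi,0)$ with $\chi|_\pi=0$, that is, with $\chi\in Z^\vee$. This element vanishes in $\operatorname{Br}(M)$ exactly when $\chi=\bar b(\delta,\cdot)$ for some $b$ with $\omega_b=0$. Finally, $\omega_b=0$ if and only if $\bar b(\pi,\pi)=0$. ∎

### Previous work

The case of $\mathrm{SL}_n$ is due to Balaji, Biswas, Gabber and Nagaraj [BBGN], and that of $\mathrm{PGL}_n$ to Biswas and Hogadi [BHog]. The only proof of Theorem 1 for general $G$ that I know is the original one. Later papers extend it to parahoric torsors [P], prove a quasi-parabolic version of the vanishing [BC], or use the theorem as an input [BBS].

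The original proof uses:

- uniformization and the geometry of the affine Grassmannian;
- Teleman's theorems on the homotopy type of $G(\mathcal O(C-p))$ and on line bundles on $\mathcal M$ [T];
- the computations of Picard groups and central weights in [BLS, BH1, BH2].

These are combined through several spectral sequences. Separate arguments with gerbes give the surjectivity statements.

### What is new

The proof below needs none of those results. It rests on three simplifications.

1. The stack and the space are handled by the same calculation, applied to the gauge group $\mathcal G$ and to $\mathcal G/Z$.
2. With $\mathbb Q/\mathbb Z$ coefficients, line bundles matter only rationally. The adjoint bundle supplies all the classes needed, so we never decide which line bundles exist or descend.
3. The relations, including $\operatorname{ev}^\delta$, come from two integrals for $T$-bundles.

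Theorem 2 also resolves the extensions left by the general exact sequences of [BHol]. I have not seen it in the literature.

The gauge-theoretic setting is that of Atiyah and Bott [AB], and it is well known that $\mathcal M$ has the homotopy type of $B\mathcal G$. We do not quote this, but prove the low-degree comparison that we need. The use of general position for this purpose goes back to Daskalopoulos and Uhlenbeck [DU], who treated vector bundles. Testing classes on $T$-bundles is an idea used for Picard groups in [BH1].

## 2. Standard facts

Besides elementary algebraic topology, we use the following foundations.

**(F1) Moduli** ([R1, R2], [BH2, §§2, 6]). For a linear algebraic group $K$, the stack of $K$-bundles on $C$ is smooth and is a countable union of open substacks of finite type. Its dimension at $F$ is
$$-\chi(\operatorname{ad}F)=(g-1)\dim K-\deg\operatorname{ad}F .$$
For a closed subgroup $K\subset G$, extension of structure group is representable. Stable $G$-bundles have finite automorphism groups. The regularly stable bundles form an open substack $\mathcal M^\circ\subset\mathcal M$, which is a $Z$-gerbe over the smooth quasi-projective variety $M$.

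**(F2) Dolbeault description** ([AB, §§7, 10, 14]). Let $P$ be a $C^\infty$ principal $G$-bundle of type $\delta$. Let $\mathcal A$ be the affine space of $\bar\partial$-operators on $P$ of Sobolev class $L^2_1$. Let $\mathcal G$ be the group of automorphisms of $P$ of class $L^2_2$; these are continuous.

The Hilbert Lie group $\mathcal G$ acts smoothly on $\mathcal A$, and each orbit contains a smooth operator. Each $a\in\mathcal A$ defines a holomorphic, hence algebraic, bundle $E_a$. Orbits correspond to isomorphism classes of bundles of type $\delta$, and stabilizers to automorphism groups. The infinitesimal action at $a$ is $-\bar\partial_a$, with cokernel $H^1(C,\operatorname{ad}E_a)$.

**(F3) Lie groups.** We have $\pi_2(G)=0$, and $\pi_3(G)$ is free abelian of finite rank [B]. Also $H^4(B\widetilde G,\mathbb Z)$ is the group of $W$-invariant integral quadratic forms on $\Lambda_{\rm sc}$, by restriction to a maximal torus (see [H, Theorem 6]).

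For $b\in\mathcal B_{\mathbb Q}=\mathcal B\otimes\mathbb Q$, let $c_b\in H^4(BG_{\rm ad},\mathbb Q)$ be the corresponding characteristic class. It equals $\frac12b(\xi\cup\xi)$ on a bundle induced from a $T/Z$-bundle with first Chern class $\xi$. Since $B\widetilde G$ is 3-connected, Hurewicz's theorem shows that evaluating $c_b$ on $\pi_4(BG_{\rm ad})=\pi_3(G)$ gives an isomorphism
$$\mathcal B\cong\operatorname{Hom}(\pi_3(G),\mathbb Z).\tag{1}$$

**(F4) Étale cohomology** ([Mi]). For a smooth complex stack $Y$ there is the Kummer sequence
$$0\to\operatorname{Pic}(Y)/n\to H^2(Y,\mu_n)\to\operatorname{Br}(Y)[n]\to0 .$$
By purity, removing a closed substack of codimension at least 2 changes neither of the first two groups. It therefore does not change $\operatorname{Br}(Y)$.

If $Y=[R/H]$ with $R$ a smooth variety, then $H^*(Y,\mu_n)$ is the singular cohomology of $(R\times EH)/H$. This is Artin's comparison theorem applied to the simplicial scheme $H^\bullet\times R$.

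## 3. Passing to the gauge group

**Lemma 3.** *The complement of $\mathcal M^\circ$ in $\mathcal M$ has codimension at least 2. Hence $\operatorname{Br}(\mathcal M)=\operatorname{Br}(\mathcal M^\circ)$.*

This is due to Faltings [F]; compare [BH2, Lemma 2.1]. We include the dimension count.

*Proof.* We claim that a bundle $E$ outside $\mathcal M^\circ$ has a reduction $F$ to a proper subgroup $K$ with $\deg\operatorname{ad}F\ge0$. If $E$ is not stable, this holds by definition, with $K$ parabolic.

If $E$ is stable, it has an automorphism outside $Z$, of some finite order $n$. View it as an equivariant map $E\to\{t\in G:t^n=1\}$. The target is a finite disjoint union of closed conjugacy classes, so the image is the class of one noncentral element $t$. The fibre over $t$ is a reduction $F$ to the centralizer $K$ of $t$. The Killing form makes $\operatorname{ad}F$ self-dual, so its degree is 0. This proves the claim.

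Only countably many $K$ occur, up to conjugacy. At each such $F$, the stack of $K$-bundles has dimension at most $(g-1)(\dim G-1)\le\dim\mathcal M-2$. The lemma follows from (F1) and (F4). ∎

Let $\mathcal A^\circ\subset\mathcal A$ be the set of $a$ for which $E_a$ is regularly stable.

**Lemma 4.** *The set $\mathcal A^\circ$ is open and 2-connected, and $\mathcal A^\circ\to M$ is a principal $\mathcal G/Z$-bundle.*

*Proof. Charts.* Let $a\in\mathcal A$. After a gauge transformation, assume $a$ is smooth. Choose a smooth morphism $U\to\mathcal M$ from a variety, sending a point $u_0$ to $E_a$. Its Kodaira–Spencer maps are surjective. Replacing $U$ by a transverse slice, we may assume that $T_{u_0}U\to H^1(C,\operatorname{ad}E_a)$ is bijective.

Shrink $U$ to an analytic ball. The family is then $C^\infty$-isomorphic to $P\times U$, so it is given by a smooth map $\sigma:U\to\mathcal A$ with $\sigma(u_0)=a$. Consider
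$$\Phi:\mathcal G\times U\to\mathcal A,\qquad(\varphi,u)\mapsto\varphi\cdot\sigma(u).$$
The $\mathcal G$-directions give the image of $\bar\partial$. The $U$-directions map onto its cokernel by the Kodaira–Spencer map. So $\Phi$ is a submersion of Hilbert manifolds. By the implicit function theorem, it is open and has a local section through $(1,u_0)$.

The second component of this section is a smooth map $k$ from a neighbourhood of $a$ to $U$, such that $k(a')$ represents $E_{a'}$. Its derivative at $a$ is the projection onto $H^1(C,\operatorname{ad}E_a)\cong T_{u_0}U$. So $k$ is a submersion near $a$.

*The principal bundle.* The maps $k$ show that $\mathcal A^\circ$ is open and that $\mathcal A^\circ\to M$ is continuous. If $a\in\mathcal A^\circ$, then $U\to M$ is étale at $u_0$, so we may take $U$ to be a ball in $M$. Then $\Phi$ induces a continuous open bijection from $(\mathcal G/Z)\times U$ onto the preimage of $U$. This is a local trivialization.

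*Connectivity.* Let $D$ be a closed ball of real dimension at most 3, and let $f:D\to\mathcal A$ be smooth. By compactness, we can cover $f(D)$ by the domains of finitely many maps $k$, and choose a finite-dimensional real space $V$ of translations of $\mathcal A$ on which all their derivatives are surjective.

The maps $(y,v)\mapsto k(f(y)+v)$ are then submersions. By Lemma 3, the pairs $(y,v)\in D\times V$ with $v$ small and $f(y)+v\notin\mathcal A^\circ$ form a countable union of submanifolds of real codimension at least 4. Their projection to $V$ has measure zero. Hence $f(D)+v\subset\mathcal A^\circ$ for some arbitrarily small $v$. In particular $\mathcal A^\circ$ is nonempty.

Now take a sphere of dimension at most 2 in $\mathcal A^\circ$. We may assume it is smooth. It bounds a ball in the affine space $\mathcal A$, and a small translate of that ball lies in $\mathcal A^\circ$. Since $\mathcal A^\circ$ is open, the translated sphere is homotopic in $\mathcal A^\circ$ to the original one. ∎

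Fix $x\in C$ and a point $p\in P_x$. Evaluation at $p$ gives an exact sequence of Lie groups
$$1\to\mathcal G_x\to\mathcal G\to G\to1 .$$
Let $R$ be the moduli space of regularly stable bundles with a point in the fibre over $x$. By (F1), it is a principal $G/Z$-bundle over $M$, and $\mathcal M^\circ=[R/G]$.

We now treat two cases at once:
$$(Y,H,\mathcal H)=(\mathcal M^\circ,\ G,\ \mathcal G)\qquad\text{or}\qquad(M,\ G/Z,\ \mathcal G/Z).$$
In both, $Y=[R/H]$ and $\mathcal H/\mathcal G_x=H$. Put $X=(R\times EH)/H$.

The local trivializations in Lemma 4 show that $a\mapsto(E_a,p)$ identifies $\mathcal A^\circ/\mathcal G_x$ with $R$. Thus $\mathcal A^\circ\times EH\to X$ is a principal $\mathcal H$-bundle. Its total space is 2-connected, so its classifying map induces isomorphisms of integral homology
$$H_i(X)\cong H_i(B\mathcal H)\qquad(i\le2).\tag{2}$$

## 4. The second homology group

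Choose a lift $d\in\Lambda$ of $\delta$, and take $P$ to be induced from a $T$-bundle $P_T$ of degree $d$. Smooth maps $C\to T$ then form a commutative subgroup of $\mathcal G$.

**Lemma 5.** *We have $\pi_0(\mathcal H)=\Gamma$, and there is an exact sequence*
$$\pi_3(G)\xrightarrow{\ j\ }H_2(B\mathcal H)\xrightarrow{\ h\ }N\to0,\qquad N:=\pi_1(H)\oplus\wedge^2\Gamma .$$
*Here $N=H_2(BH)\oplus H_2(B\Gamma)$, and $h$ is induced by $\mathcal H\to H$ and $\mathcal H\to\Gamma$.*

*Proof.* To compute the homotopy groups of $\mathcal G_x$, we may use continuous gauge transformations and require them to be the identity on a small disc around $x$. Trivializing $P_T$ outside the disc and collapsing the disc identifies this group with the based mapping group $\operatorname{Map}_*(C,G)$.

Restriction to the 1-skeleton of $C$ gives a fibration
$$\Omega^2G\to\operatorname{Map}_*(C,G)\to(\Omega G)^{2g}.$$
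Since $\pi_2(G)=0$, the map $\pi_3(G)\to\pi_1(\mathcal G_x)$ is onto and the map $\pi_0(\mathcal G_x)\to\pi^{2g}=\Gamma$ is injective. The latter is also onto, because based maps $C\to T$ realize every class in $H^1(C,\Lambda)$.

The image of $T$ in $H$ is a maximal torus, and it lifts to $\mathcal H$ as the constant maps. So $\pi_1(\mathcal H)\to\pi_1(H)$ is onto. The homotopy sequence of $\mathcal G_x\to\mathcal H\to H$ now gives $\pi_0(\mathcal H)=\Gamma$ and an exact sequence
$$\pi_3(G)\to\pi_2(B\mathcal H)\to\pi_1(H)\to0 .$$
Combine this with Hopf's exact sequence
$$\pi_2(B\mathcal H)\to H_2(B\mathcal H)\to H_2(B\Gamma)=\wedge^2\Gamma\to0 .\qquad∎$$

## 5. The Brauer group

The group $\mathcal H$ acts on $P/Z$, which gives a $G_{\rm ad}$-bundle $\mathcal E$ on $C\times B\mathcal H$. For $b\in\mathcal B_{\mathbb Q}$ put
$$\theta_b=\int_Cc_b(\mathcal E)\ \in\ H^2(B\mathcal H,\mathbb Q)=\operatorname{Hom}(H_2(B\mathcal H),\mathbb Q).$$

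**Lemma 6.** (i) *For $\gamma\in\pi_3(G)$ we have $\theta_b(j\gamma)=\langle c_b,\gamma\rangle$.*

(ii) *Every class in $H^2(X,\mathbb Q)$ is some $\theta_b$, and is a rational multiple of the first Chern class of an algebraic line bundle on $Y$.*

*Proof.* (i) The class $j\gamma$ is represented by a sphere in $B\mathcal H$. By construction, the corresponding bundle on $C\times S^2$ is the pullback of $P/Z$ from $C$, modified by $\gamma$ inside a 4-ball. The pullback has $c_b=0$, and the modification adds $\langle c_b,\gamma\rangle$ to its integral. (This fixes the sign of $j$.)

(ii) Since $N$ is finite, a homomorphism $H_2(B\mathcal H)\to\mathbb Q$ is determined by its composite with $j$. By (i) and (1), it is therefore some $\theta_b$.

The adjoint $G_{\rm ad}$-bundle of the universal bundle descends to an algebraic bundle on $C\times M$, because $Z$ acts trivially on it. The trivializations of Lemma 4 identify its pullback to $C\times X$ with that of $\mathcal E$.

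The space $\mathcal B_{\mathbb Q}$ is spanned by the Killing forms of the simple factors $\mathfrak g_i$ of $\operatorname{Lie}G$. For such a form,
$$\tfrac12b(\xi\cup\xi)=\tfrac12\sum_{\alpha\text{ root of }\mathfrak g_i}\alpha(\xi)^2,$$
so $c_b$ is $\operatorname{ch}_2$ of the associated vector bundle with fibre $\mathfrak g_i$. This is a rational algebraic cycle class of codimension 2 on $C\times M$. Its pushforward to the smooth variety $M$ is a rational divisor class, which pulls back to $\theta_b$. ∎

Identify $\mu_n$ with $\frac1n\mathbb Z/\mathbb Z$. The Kummer map then sends a line bundle $L$ to $\frac1nc_1(L)$ modulo $\mathbb Z$. By (2) and Lemma 5, $H_1(X)$ and $H_2(X)$ are finitely generated, so
$$\varinjlim_n H^2(Y,\mu_n)=H^2(X,\mathbb Q/\mathbb Z)=H_2(B\mathcal H)^\vee .$$
Write $\bar\theta_b$ for $\theta_b$ modulo $\mathbb Z$. By (F4) and Lemma 6(ii),
$$\operatorname{Br}(Y)=H_2(B\mathcal H)^\vee\big/\{\bar\theta_b:b\in\mathcal B_{\mathbb Q}\}.$$

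Since $\pi_3(G)$ is free, (1) gives $\pi_3(G)^\vee=\mathcal B_{\mathbb Q}/\mathcal B$. By Lemma 6(i), every character of $H_2(B\mathcal H)$ therefore vanishes on the image of $j$ after subtracting some $\bar\theta_b$. It then factors through $N$. Likewise, $\bar\theta_b$ itself factors through $N$ exactly when $b\in\mathcal B$. Hence
$$\operatorname{Br}(Y)=N^\vee\big/\{\bar\theta_b:b\in\mathcal B\}.\tag{3}$$

This already proves Theorem 1(a). If $G$ is simply connected, then $N=0$ for the stack and $N=Z$ for the space. In the second case $P$ is trivial, and the constant gauge transformations give a map $BH\to B\mathcal H$ that splits $h$. On $C\times BH$ the bundle $\mathcal E$ is pulled back from $BH$, so every $\theta_b$ vanishes on $BH$. Thus (3) has no nonzero relations.

## 6. Proof of Theorem 2

It remains to evaluate $\bar\theta_b$, for $b\in\mathcal B$, on generators of $N$. Let $\eta$ be the positive generator of $H^2(C,\mathbb Z)$.

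**Spheres.** A cocharacter $\lambda$ of the maximal torus of $H$ is a loop in $\mathcal H$. It defines a sphere in $B\mathcal H$, whose image under $h$ is $([\lambda],0)$. Let $\varepsilon$ generate $H^2(S^2,\mathbb Z)$. On $C\times S^2$, the bundle $\mathcal E$ is induced from a $T/Z$-bundle with first Chern class $\xi=d\,\eta+\lambda\,\varepsilon$. So $\theta_b$ takes the value
$$\tfrac12\int_{C\times S^2}b(\xi\cup\xi)=b(d,\lambda)\equiv\bar b(\delta,[\lambda])\pmod{\mathbb Z}.$$

**Tori.** Represent $u,v\in H^1(C,\Lambda)$ by smooth based maps $C\to T$. They commute in $\mathcal H$, so they define a map $S^1\times S^1=B\mathbb Z^2\to B\mathcal H$. The image of its fundamental class under $h$ is $(0,[u]\wedge[v])$. Let $e_1,e_2$ be the standard basis of $H^1(S^1\times S^1,\mathbb Z)$. Here $\mathcal E$ is induced from the $T$-bundle obtained from $P_T$ by gluing with $u$ and $v$ along the two circles. Its first Chern class is $\xi=d\,\eta+u\,e_1+v\,e_2$. So $\theta_b$ takes the value
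$$\tfrac12\int_{C\times S^1\times S^1}b(\xi\cup\xi)=-\int_Cb(u\cup v)\equiv-\omega_b([u],[v])\pmod{\mathbb Z}.$$

These elements generate $N$. Other orientation conventions change only an overall sign on each summand of $N$. After applying $-1$ to a summand where necessary, we obtain
$$\bar\theta_b=\big(\bar b(\delta,\cdot)|_{\pi_1(H)},\ \omega_b\big)\in\pi_1(H)^\vee\oplus(\wedge^2\Gamma)^\vee .$$

Substitute this in (3). For $Y=M$ we have $\pi_1(H)=\widetilde Z$. For $Y=\mathcal M^\circ$ we have $\pi_1(H)=\pi$, and $\operatorname{Br}(Y)=\operatorname{Br}(\mathcal M)$ by Lemma 3. This gives both formulas.

Under (2), the morphism $\mathcal M^\circ\to M$ corresponds to $B\mathcal G\to B(\mathcal G/Z)$. On $N$ it induces the inclusion $\pi\subset\widetilde Z$ and the identity of $\wedge^2\Gamma$. Dualizing gives the last assertion. This proves Theorem 2, and with it Theorem 1. ∎

**Example.** For $G=\mathrm{PGL}_n$, the numerator in Theorem 2 is $(\mathbb Z/n)^{1+g(2g-1)}$, and the relations are generated by one element of order $n$. So $\operatorname{Br}(M)\cong\operatorname{Br}(\mathcal M)\cong(\mathbb Z/n)^{g(2g-1)}$ for every $\delta$.

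**Remark.** The bound $g\ge3$ was needed only in Lemma 3. If $G$ has no factor of type $A_1$, the subgroups $K$ in that proof have codimension at least 2. Both theorems then hold for $g=2$ as well, with $M$ the regularly stable moduli space.
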